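\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\contr}{\operatorname{contr}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Five lines and rational points on smooth quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be an infinite field of characteristic different from $2$ and $3$.
We show that the rational points of a smooth quartic surface over $K$
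are Zariski dense as soon as the surface contains five lines defined over $K$.
A single such line suffices if it meets at most nine other lines of the surface.
Both numbers are optimal over the field $\Q(s,t)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This paper determines how many rational lines are needed to force the density
of the rational points on a smooth quartic surface,
without any extension of the ground field.
The starting point is geometric.
A general plane through a line $\ell$ on a smooth quartic $S\subset\PP^3$
cuts out a residual cubic, which meets $\ell$ in three points.
We call $\ell$ a \emph{torsion line} if the differences of these points
have finite order in the Jacobian of the generic residual cubic.

\begin{Proposition}
\label{prop}
Let $\ell$ be a torsion line on a smooth quartic surface $S$
over an algebraically closed field of characteristic $\neq 2,3$.
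Then one of the following holds.
\begin{enumerate}[(a)]
\item
The differences have order $3$, and the three points are flexes of the cubic.
In this case $\ell$ meets at least $12$ other lines on $S$.
\item
The differences have order $2$, and there are coordinates in which
$\ell=\{x_3=x_4=0\}$ and $S$ has the equation
\begin{equation}
\label{eq:twin}
x_3\,a_1(x_1,x_2)+x_4\,a_2(x_1,x_2)+x_1\,d_1(x_3,x_4)+x_2\,d_2(x_3,x_4)=0
\end{equation}
with cubic forms $a_i,d_i$.
In this case $\ell$ meets at least $10$ other lines on $S$.
\end{enumerate}
\end{Proposition}

For a surface $S$ over a field $K$,
a \emph{$K$-line} is a line on $S$ defined over $K$,
and a \emph{$K$-rational curve} is the image of a non-constant
$K$-morphism $\PP^1\to S$.
Our main result reads as follows.

\begin{Theorem}
\label{thm}
Let $S$ be a smooth quartic surface over a field $K$ of characteristic $\neq 2,3$.
Assume one of the following conditions:
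\begin{enumerate}[(a)]
\item some $K$-line meets at most nine other lines of $S_{\bar K}$;
\item some $K$-line is skew to two other $K$-lines;
\item $S$ contains at least five $K$-lines.
\end{enumerate}
Then $S$ contains infinitely many $K$-rational curves.
In particular, $S(K)$ is Zariski dense if $K$ is infinite.
\end{Theorem}

The closest earlier result is due to Harris and Tschinkel \cite[Thm.~3.1]{HT}.
Over a number field $K$, they proved that a smooth quartic with a $K$-line
acquires a dense set of rational points over a finite extension,
and that no extension is needed if the line meets at most five other lines.
Their analysis of torsion lines \cite[\S 5.2]{HT} gives eight incident lines
when the differences have order $2$ and six otherwise,
and it leaves open whether orders greater than $3$ occur.
The lines in Proposition \ref{prop}\,(a) are Segre's
\emph{lines of the second kind} \cite{Segre};
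the bound $12$ for them is due to Rams and Sch\"utt \cite[Prop.~4.1]{RS}.
The surfaces \eqref{eq:twin}, with their ten lines and their $2$-torsion sections,
were studied by Veniani \cite[\S 3]{Veniani}, who speaks of \emph{twin lines}.
What Proposition \ref{prop} adds is that there are no other torsion lines.

Density after a finite extension is known for all elliptic K3 surfaces
over number fields \cite{BT}.
Over the ground field, there are density criteria for surfaces with two elliptic
fibrations (see \cite{LMvL}, \cite{vL}),
but they require a rational point outside a certain closed subset,
and this subset may contain all the lines.
Conditions (b) and (c) of Theorem \ref{thm} involve no genericity assumption.

The proofs use the base change which splits a line into three sections
of its own genus one fibration, as in \cite{HT} and \cite[\S 3]{RS}.
We combine the monodromy considerations of \cite{HT}
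with Shioda's height formula \cite{Shioda};
the use of heights on this base change is sketched, for a different purpose,
in \cite[\S 7]{RS}.
To pass from one line to several,
we intersect $S$ with the quadric through three skew lines.

None of the numbers in Theorem \ref{thm} can be improved.
Over $K=\Q(s,t)$, consider the quartic
\begin{equation}
\label{eq:example}
x_1x_3(x_1^2+3sx_2^2+tx_3^2)+sx_2x_4(3x_1^2+sx_2^2-stx_4^2)=0.
\end{equation}
In Section \ref{s:four} we show that it is smooth,
that its $K$-points all lie on four $K$-lines forming a skew quadrilateral,
and that one of these lines meets exactly ten other lines.
We do not decide whether fewer lines suffice when $K$ is a number field.
An example like \eqref{eq:example} over a number field would be a K3 surface
whose set of rational points is neither empty nor dense,
and the existence of such a surface is a well-known problem (see \cite[\S 1]{LMvL}).

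\noindent
{\em Convention:}
Throughout, $K$ is a field of characteristic $\neq 2,3$ with algebraic closure $k$.
Lines and fibres are taken over $k$ unless they are said to be defined over $K$.
Results in \cite{HT}, \cite{RS}, \cite{Veniani} are numbered as in the arXiv versions.

\section{Set-up}
\label{s:set-up}

Let $\ell$ be a $K$-line on a smooth quartic $S$.
Projection from $\ell$ defines a genus one fibration
\[
\pi\colon S\to\PP^1
\]
with fibre class $F=H-\ell$, where $H$ is the hyperplane class.
Its generic fibre $C$ is a smooth plane cubic, and we write $J$ for the Jacobian of $C$.
Lines skew to $\ell$ are sections of $\pi$,
and the other lines $\neq\ell$ are fibre components.

All fibres are reduced plane cubics.
Hence $\pi$ has sections \'etale locally,
and the minimal model of $J$ has the same fibre types as $\pi$.
They are listed in Table \ref{tab},
together with the order of the local monodromy on the points of order $2$ and $3$.
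The monodromy at a fibre of type $I_m$ is trivial on $J[4]$ only if $4\mid m$.

\begin{table}[ht!]
\begin{tabular}{l|cccccc}
fibre type & $I_1$ & $I_2$ & $I_3$ & $II$ & $III$ & $IV$\\
\hline
Euler number & 1 & 2 & 3 & 2 & 3 & 4\\
number of components & 1 & 2 & 3 & 1 & 2 & 3\\
order of monodromy on $J[2]$ & 2 & 1 & 2 & 3 & 2 & 3\\
order of monodromy on $J[3]$ & 3 & 3 & 1 & 6 & 4 & 3
\end{tabular}
\vspace{.3cm}
\caption{Invariants of the singular fibres}
\label{tab}
\end{table}

The restriction $\pi|_\ell\colon\ell\to\PP^1$ has degree $3$,
so it has at most four branch points.
We call the fibres over these points \emph{ramified}
and all other fibres \emph{unramified}.
An unramified fibre meets $\ell$ in three distinct smooth points,
and each of its components contains at least one of them.
The Euler numbers of all fibres add up to $24$, and each is at most $4$.
Therefore
\begin{equation}
\label{eq:euler}
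\sum_{\text{ramified}}e(F_v)\leq 16,
\qquad
\sum_{\text{unramified}}e(F_v)\geq 8.
\end{equation}
In particular, there is an unramified singular fibre.

We shall use the following case of the height formula \cite[Thm.~8.6]{Shioda}.
Let $X\to B$ be a relatively minimal elliptic surface with zero section $O$
and with at least one singular fibre.
Then every torsion section $P\neq O$ satisfies
\begin{equation}
\label{eq:height}
\frac{e(X)}{6}+2\,(P.O)=\sum_{v\in B}\contr_v(P).
\end{equation}
Here $\contr_v(P)\geq 0$ vanishes if $P$ and $O$ meet the same fibre component.
Otherwise it equals $i(m-i)/m$ if $P$ meets the $i$-th component of a fibre
of type $I_m$,
and it equals $1/2$, $2/3$, $4/3$ for the types $III$, $IV$, $IV^*$.
Moreover $P.O=0$ if the order of $P$ is invertible in $k$.

\begin{Lemma}[Torsion sections]
\label{lem:torsion}
Let $B\to\PP^1_k$ be either the identity or the Galois closure of $\pi|_\ell$.
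\begin{enumerate}[(a)]
\item
The order of a torsion point of $J(k(B))$ has no prime factors other than $2$ and $3$.
\item
Let $P\neq Q$ be points of $C(k(B))$, viewed as morphisms $B\to S$.
Suppose that $P(b)=Q(b)$ for some $b\in B$,
and that this is a smooth point of its fibre.
Then $P-Q$ has infinite order.
\end{enumerate}
In particular, two distinct sections of $\pi$ which meet
differ by a point of infinite order.
\end{Lemma}

\begin{proof}
Let $X\to B$ be the minimal model of $J$ over $k(B)$.
It has a singular fibre by \eqref{eq:euler}.
The ramification indices of $B\to\PP^1$ are at most $3$,
so the order of each component group of $X\to B$ divides $36$.
For a section of prime order $\geq 5$,
the right-hand side of \eqref{eq:height} would thus vanish,
while the left-hand side is positive. This proves (a).

For (b), take $Q$ as the origin.
The smooth locus of $S\times_{\PP^1}B\to B$ maps to the N\'eron model,
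so the sections $P$ and $Q$ meet on $X$ as well.
If $P-Q$ were torsion, its order would be invertible in $k$ by (a),
and the two sections would be disjoint.
The last claim follows because a section of $\pi$ meets every fibre in a smooth point.
\end{proof}

\begin{Lemma}[Rational curves]
\label{lem:curves}
If $S$ contains only finitely many $K$-rational curves,
then $\ell$ is a torsion line and the group $J(K(\PP^1))$ is finite.
\end{Lemma}

\begin{proof}
A point of $C(K(\ell))$ is a $K$-morphism $\ell\to S$ over $\PP^1$.
Its image is a $K$-rational curve, and at most three points have the same image.
So $C(K(\ell))$ is finite.
This set contains the point $p$ given by the inclusion of $\ell$,
hence $J(K(\ell))$ is finite, and so is its subgroup $J(K(\PP^1))$.
In particular, the class of $3p-H$ on $C$ is torsion.
The same then holds for the conjugates of $p$,
so their differences are torsion.
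\end{proof}

\section{Torsion lines}
\label{s:torsion}

In this section we work over $k$ and assume that $\ell$ is a torsion line.
Let $B\to\PP^1$ be the Galois closure of $\pi|_\ell$.
Its group $\Gamma\subset\mathfrak S_3$ has order $n=3$ or $6$,
and it is \'etale over the points with unramified fibre.
Let $X\to B$ be the minimal model of $J$ over $k(B)$.

The line $\ell$ gives three points $p_1,p_2,p_3\in C(k(B))$ with
\begin{equation}
\label{eq:sum}
p_1+p_2+p_3\sim H.
\end{equation}
Their differences generate a finite non-zero subgroup $T\subset J(k(B))$.
Let $\rho\in\Gamma$ be the cycle $p_1\mapsto p_2\mapsto p_3$.
Then $1+\rho+\rho^2$ annihilates $T$.
So $T$ is a module over the Eisenstein integers $\Z[\omega]$,
with $\omega$ acting as $\rho$, and it is generated by $p_1-p_2$.
By Lemma \ref{lem:torsion}\,(a),
\[
T\cong\Z[\omega]/\bigl(2^a(1-\omega)^b\bigr)
\qquad\text{for some }(a,b)\neq(0,0).
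\]
Note that the local monodromy at an unramified fibre acts trivially on $T$.

\begin{Lemma}[Even order]
\label{lem:even}
If $a\geq 1$, then $(a,b)=(1,0)$.
\end{Lemma}

\begin{proof}
The group $T[2]\cong\Z[\omega]/(2)$ has four elements, so it equals $J[2]$.
By Table \ref{tab}, all unramified singular fibres have type $I_2$.
There is such a fibre, and its monodromy on $J[4]$ is non-trivial.
Hence $T$ does not contain $J[4]$, which means that $a=1$.

Suppose that $b\geq 1$, and let $P\in T$ have order $3$.
Write $e(X)=e_u+e_r$, where $e_u$ and $e_r$ collect the Euler numbers
of the fibres of $X$ above the unramified and the ramified fibres of $\pi$.
The Euler number of a fibre is the valuation of the minimal discriminant,
which under base change is at most multiplied by the ramification index.
Thus \eqref{eq:euler} gives
\[
e_u\geq 8n,\qquad e_r\leq 16n.
\]
The term $\contr_v(P)$ can be non-zero only for the types $I_{3j}$, $IV$, $IV^*$,
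where it equals $2j/3$, $2/3$, $4/3$.
In each case this is at most $2/9$ times the Euler number,
and none of these types lies above an unramified fibre.
So \eqref{eq:height} yields
\[
\frac{e_u+e_r}{6}\leq\frac{2}{9}\,e_r,
\]
that is, $3e_u\leq e_r$. This contradicts the bounds above.
\end{proof}

\begin{Lemma}[Odd order]
\label{lem:odd}
If $a=0$, then $b=1$.
\end{Lemma}

\begin{proof}
Suppose that $b\geq 2$.
Then $T[3]\cong\Z[\omega]/(3)$ equals $J[3]$, and $\rho$ acts non-trivially on it.
Hence $\Gamma$ acts faithfully on $J[3]$,
and by the Weil pairing it embeds into $\mathrm{SL}_2(\F_3)$.
The latter group has only one involution, so $\Gamma$ is cyclic of order $3$.

It follows that there are exactly two ramified fibres,
and that their monodromy on $J[3]$ has order $3$.
By Table \ref{tab} they have type $I_1$, $I_2$ or $IV$.
On $X$ these are replaced by fibres of type $I_3$, $I_6$ and by a smooth fibre,
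respectively.
All unramified singular fibres have type $I_3$; let $m$ be their number.
Since $e(S)=24$, only two configurations are possible:
\[
\begin{array}{c|c|c}
\text{ramified fibres} & m & e(X)\\
\hline
I_1,\ I_2 & 7 & 72\\
I_2,\ IV & 6 & 60
\end{array}
\]
In both of them $e(X)/6=2m-2$.

On the other hand, $\ell$ meets all three components of each unramified fibre
of type $I_3$.
So $P=p_1-p_2$ has $\contr_v(P)=2/3$ at each of the $3m$ fibres of $X$ above them.
As $P.O=0$, formula \eqref{eq:height} gives $e(X)/6\geq 2m$, a contradiction.
\end{proof}

Before completing the classification, we record the facts about the surfaces
\eqref{eq:twin} that we need (cf.~\cite[\S 3]{Veniani}).
Put $x=(x_1,x_2)$, $y=(x_3,x_4)$ and
\[
A(x;y)=x_3a_1(x)+x_4a_2(x),\qquad D(x;y)=x_1d_1(y)+x_2d_2(y).
\]
These forms have bidegrees $(3,1)$ and $(1,3)$ on $\PP^1\times\PP^1$.

\begin{Lemma}[Ten lines]
\label{lem:ten}
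The quartic $A+D=0$ is smooth if and only if
$a_1,a_2$ have no common zero, $d_1,d_2$ have no common zero,
and the curves $A=0$ and $D=0$ in $\PP^1\times\PP^1$ meet in ten distinct points.
In that case exactly ten lines of the quartic meet both
$\ell=\{y=0\}$ and $\ell'=\{x=0\}$.
\end{Lemma}

\begin{proof}
The first two conditions express smoothness along $\ell$ and along $\ell'$.
Assume that they hold.
Then the two curves are graphs of morphisms, hence smooth,
and their intersection number is $3\cdot3+1\cdot1=10$.
The complement of $\ell\cup\ell'$ in $\PP^3$ is a $\mathbb G_m$-bundle over
$\PP^1\times\PP^1$.
With a local fibre coordinate $r$, the quartic is given there by $A+r^2D=0$.
Its singular points are the solutions of
\[
A=D=0,\qquad dA+r^2\,dD=0,\qquad r\neq 0.
\]
Such a solution exists exactly when the two curves are tangent somewhere.
Finally, the line joining $x\in\ell$ to $y\in\ell'$ lies on the quartic
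if and only if $A(x;y)=D(x;y)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

By Lemmas \ref{lem:even} and \ref{lem:odd} there are two cases.

If $(a,b)=(0,1)$, then $T$ has order $3$ and $\rho$ acts trivially on it.
Thus $p_1-p_2\sim p_2-p_3$, and \eqref{eq:sum} gives $3p_2\sim H$.
So all three points are flexes, and $\ell$ is a line of the second kind.
By \cite[Prop.~4.1]{RS}, which holds in every characteristic $\neq 2,3$,
a line of the second kind on a smooth quartic meets
$12$, $15$, $16$, $18$, $19$ or $20$ other lines. This is case (a).

If $(a,b)=(1,0)$, then $2p_1\sim 2p_2\sim 2p_3$.
Hence the tangents to $C$ at the three points pass through one point
$o\sim H-2p_i$ of $C$.
This point is fixed by $\Gamma$, so it defines a section $\ell'$ of $\pi$.
By \eqref{eq:sum},
\[
o-p_1\sim(p_2-p_1)+(p_3-p_1)\sim p_2-p_3
\]
has order $2$.
Lemma \ref{lem:torsion}\,(b) shows that $\ell'$ is disjoint from $\ell$.
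Therefore $\ell'.H=\ell'.(F+\ell)=1$, and $\ell'$ is a line.

Choose coordinates with $\ell=\{y=0\}$ and $\ell'=\{x=0\}$.
The equation of $S$ becomes $A+E+D=0$,
with forms of bidegrees $(3,1)$, $(2,2)$, $(1,3)$.
The plane through $\ell$ indexed by $y$ consists of the points $(x:ry)$,
and the residual cubic in it is
\[
A(x;y)+rE(x;y)+r^2D(x;y)=0.
\]
Here $o$ is the point $x=0$, and the $p_i$ are given by $r=A(x;y)=0$.
The tangent at $p_i$ contains $o$ if and only if $E(p_i;y)=0$.
For generic $y$, the binary quadratic form $E(\,\cdot\,;y)$ thus has three distinct zeros.
So $E=0$, and $S$ has the equation \eqref{eq:twin}.
Lemma \ref{lem:ten} provides the ten lines. This is case (b).
\qed

\begin{Corollary}[No section of order two]
\label{cor:two}
If $\ell$ is a torsion line, then $J(k(\PP^1))$ has no point of order $2$.
\end{Corollary}

\begin{proof}
In case (b) we have $J[2]=T\cong\Z[\omega]/(2)$,
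and $\rho$ fixes no non-zero element of this group.

In case (a), apply \eqref{eq:height} over $\PP^1$, where $e(X)=24$.
A section of order $2$ requires eight fibres with two components.
One of them is unramified, and $\ell$ meets both of its components.
So some difference $p_i-p_j$ has non-zero image in a component group of order $2$.
This is impossible, because the differences have order $3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}\,(a)}

By Proposition \ref{prop}, a line meeting at most nine other lines
is not a torsion line. Now apply Lemma \ref{lem:curves}.
\qed

\section{Five lines}
\label{s:five}

We return to the field $K$.
Parts (b) and (c) of Theorem \ref{thm} will follow
from a description of the $K$-lines under the following hypothesis.

\begin{Assumption}
\label{ass}
The smooth quartic $S$ contains only finitely many $K$-rational curves.
\end{Assumption}

\begin{Lemma}[Skew lines]
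\label{lem:skew}
Under Assumption \ref{ass}, every $K$-line is skew to at most one other $K$-line.
\end{Lemma}

\begin{proof}
Suppose that $\ell$ is skew to two distinct $K$-lines $\ell_1,\ell_2$,
and let $\pi$ be the fibration of $\ell$.
By Lemma \ref{lem:curves}, $\ell$ is a torsion line,
and any two sections of $\pi$ defined over $K$ differ by torsion.
By Lemma \ref{lem:torsion} we obtain:
\begin{equation}
\label{eq:disjoint}
\text{distinct sections of $\pi$ defined over $K$ are disjoint.}
\end{equation}
In particular, $\ell,\ell_1,\ell_2$ are pairwise skew.
They belong to one ruling of a unique smooth quadric $Q$, which is defined over $K$.
We call the lines of the other ruling \emph{transversals}.
They are the fibres of a $K$-morphism $q\colon Q\to\ell$.

A line has self-intersection $-2$ on $S$ and $0$ on $Q$.
So $S$ and $Q$ cannot be tangent along a line,
and every line in the divisor $S|_Q$ has multiplicity one.
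This divisor has bidegree $(4,4)$. Hence
\[
S|_Q=\ell+\ell_1+\ell_2+N+Z,
\]
where $N$ is a section of $q$, defined over $K$ and different from
$\ell,\ell_1,\ell_2$, and $Z$ is a sum of distinct transversals.
Let $c$ be the intersection number of $N$ with $\ell$ on $Q$.
Then $N$ has degree $c+1$, and $Z$ consists of $4-c$ lines.

The number $c$ is the length of the scheme $N\cap\ell$,
so it is also the intersection number on $S$.
Therefore
\[
N.F=N.H-N.\ell=1,
\]
and $N$ is a section of $\pi$.
By \eqref{eq:disjoint} it does not meet $\ell_1$.
Since $\ell$ and $\ell_1$ are linearly equivalent on $Q$, we find $c=0$.

Thus $S$ contains four transversals.
They meet $\ell$ and are pairwise skew,
so they are components of four distinct reducible fibres of $\pi$.
In each of these fibres, $\ell_1$ and $\ell_2$ meet the same component,
namely the transversal.
Take $\ell_1$ as the zero section,
and let $P$ be a multiple of the torsion section $\ell_2$ which has prime order.
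Then $\contr_v(P)=0$ at the four fibres.
By Lemma \ref{lem:torsion}\,(a) and Corollary \ref{cor:two}, the order of $P$ is $3$.
Formula \eqref{eq:height} now requires six further fibres, each with three components.
This gives
\[
24=e(S)\geq 4\cdot 2+6\cdot 3=26,
\]
a contradiction.
\end{proof}

\begin{Corollary}[Four lines]
\label{cor:four}
Under Assumption \ref{ass}, one of the following holds:
\begin{enumerate}[(a)]
\item all $K$-lines lie in one plane;
\item the $K$-lines consist of two skew lines
and at most two further lines, which meet both of them but not each other.
\end{enumerate}
In either case there are at most four $K$-lines.
\end{Corollary}

\begin{proof}
Three pairwise intersecting lines on $S$ are coplanar;
if they are concurrent, this holds because they lie in the tangent plane.
So (a) holds if any two $K$-lines meet.
Otherwise, let $\ell,\ell'$ be skew $K$-lines.
By Lemma \ref{lem:skew}, all other $K$-lines meet both of them.
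No two of these other lines meet,
since the plane spanned by them would contain $\ell$ and $\ell'$.
By Lemma \ref{lem:skew} again, there are at most two of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm}\,(b), (c)}

By Lemma \ref{lem:skew} and Corollary \ref{cor:four},
each of the two conditions contradicts Assumption \ref{ass}.
If $K$ is infinite, then the $K$-points are dense on every $K$-rational curve,
and infinitely many curves are dense in $S$.
\qed

\section{A quartic with four lines}
\label{s:four}

It remains to show that Theorem \ref{thm} is optimal.
Let $k_0$ be a field of characteristic zero, let $K=k_0(s,t)$
with independent variables $s,t$, and let $S$ be the quartic \eqref{eq:example}.
It contains the skew quadrilateral formed by the $K$-lines
\begin{equation}
\label{eq:lines}
\{x_3=x_4=0\},\quad\{x_1=x_2=0\},\quad\{x_2=x_3=0\},\quad\{x_1=x_4=0\}.
\end{equation}

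\begin{Proposition}
\label{prop:example}
\begin{enumerate}[(a)]
\item
The surface $S$ is smooth, and $\ell=\{x_3=x_4=0\}$ meets exactly ten other lines on $S$.
\item
Every $K$-point of $S$ lies on one of the four lines \eqref{eq:lines}.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $k_0$ is algebraically closed.
Write $s=u^2$ and $t=v^2$. The map
\begin{equation}
\label{eq:untwist}
(x_1:x_2:x_3:x_4)\mapsto(x_1:ux_2:vx_3:uvx_4)
\end{equation}
preserves the lines \eqref{eq:lines} and takes $S$ to the constant surface
$S_0=\{A+D=0\}$, where
\[
A=x_3(x_1^3+3x_1x_2^2)+x_4(3x_1^2x_2+x_2^3),\qquad D=x_1x_3^3-x_2x_4^3.
\]

(a) Note that
\begin{equation}
\label{eq:cubes}
2A=(x_3+x_4)(x_1+x_2)^3+(x_3-x_4)(x_1-x_2)^3.
\end{equation}
So the first two conditions of Lemma \ref{lem:ten} hold.
On the curve $D=0$ we have $(x_1:x_2)=(x_4^3:x_3^3)$, and $A$ restricts to
\[
x_3x_4\,(x_3^8+3x_3^6x_4^2+3x_3^2x_4^6+x_4^8).
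\]
With $w=(x_3/x_4)^2+(x_4/x_3)^2$, the last factor vanishes exactly when $w^2+3w-2=0$.
This equation has two distinct roots, both different from $\pm2$.
Hence there are ten distinct zeros, and $S_0$ is smooth by Lemma \ref{lem:ten}.

Any other line meeting $\ell$ is a component of a residual cubic
$A(x;y)+r^2D(x;y)=0$.
If its equation in the plane does not involve $r$,
then it meets $\{x=0\}$ and is one of the ten lines of Lemma \ref{lem:ten}.
Otherwise it is given by $r=\lambda(x)$ for a linear form $\lambda$, and
\[
A(x;y)=-\lambda(x)^2\,D(x;y).
\]
Then $A(\,\cdot\,;y)$ has a multiple zero, so $x_4=\pm x_3$ by \eqref{eq:cubes}.
But for these $y$, the form $A$ is a non-zero multiple of $(x_1\pm x_2)^3$,
while $D$ is a multiple of $x_1\mp x_2$. So no such line exists.

(b) The group $G=(\Z/2\Z)^2$ acts on the $(u,v)$-plane $\A^2$ by sign changes.
It acts on $S_0$ through the involutions
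\[
\sigma_1=\operatorname{diag}(1,-1,1,-1),\quad
\sigma_2=\operatorname{diag}(1,1,-1,-1),\quad
\sigma_3=\sigma_1\sigma_2.
\]
The fixed loci of $\sigma_2$ and $\sigma_3$ together make up the four lines
\eqref{eq:lines}.
The two fixed lines of $\sigma_1$ in $\PP^3$ do not lie on $S_0$,
so $\sigma_1$ has only finitely many fixed points on $S_0$.

By \eqref{eq:untwist}, a $K$-point of $S$ defines a $G$-equivariant rational map
$f\colon\A^2\dashrightarrow S_0$ over $k_0$.
Let $Y$ be the closure of its image.
We have to show that $Y$ is fixed pointwise by $\sigma_2$ or $\sigma_3$.
This is clear if $Y$ is a point.
A K3 surface in characteristic zero is not unirational,
so otherwise $Y$ is a rational curve.
Then $G$ acts on its normalisation $\PP^1$,
and $f$ lifts to an equivariant rational map $\A^2\dashrightarrow\PP^1$.

We now use the fixed point argument of Koll\'ar and Szab\'o \cite[Appendix]{RY}.
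The lifted map is defined at the generic point of the axis $u=0$.
Its restriction to this axis extends to an equivariant morphism,
which sends the origin to a fixed point of $G$ on $\PP^1$.
In characteristic zero, a finite group acting faithfully on $\PP^1$
with a fixed point is cyclic.
Hence some $\sigma_i$ fixes $Y$ pointwise.
Since $Y$ is a curve, we have $i\neq1$.
\end{proof}

\begin{Remark}
The $K$-lines of $S$ are exactly the four lines \eqref{eq:lines},
and each of them is skew to exactly one of the others.
So in Theorem \ref{thm} one cannot replace nine by ten in (a),
two by one in (b), or five by four in (c).
\end{Remark}

\end{document}
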